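\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PKL}{P^{(K)}_L}

\title{Arbitrary-length analogs to de Bruijn sequences\\ with constant delay and logarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\PKL$-sequence is a cyclic sequence of length $L$ over $K$ characters in which every string of length $k\le L$ occurs $\lfloor L/K^k\rfloor$ or $\lceil L/K^k\rceil$ times. Nellore and Ward construct one in $O(L)$ time using $O(L\log K)$ space. For every $K$ and $L$, we generate one in $O(1)$ worst-case time per character using $O(\log L)$ bits, after $O(\log^2L)$ preprocessing. The delay and the space are both optimal. The same sequence has a shift rule that runs in time linear in the window length, and it can be decoded in time polynomial in $\log L$. All of these bounds are uniform in $K$. For fixed $K$, we also find the logarithm of the number of $\PKL$-sequences asymptotically. In the binary case there are $2^{L/2-o(L)}$ of them.
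\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

A \emph{necklace} is a finite sequence of characters read cyclically. Our alphabet is $\Z_K=\{0,\ldots,K-1\}$ with $K\ge2$, and characters are added modulo $K$. The following definition is due to Nellore and Ward \cite{NW}.

\begin{defn}[$\PKL$-sequence]
A necklace of length $L$ over $\Z_K$ is a \emph{$\PKL$-sequence} if, for $1\le k\le L$, each string of length $k$ occurs in it $\lfloor L/K^k\rfloor$ or $\lceil L/K^k\rceil$ times.
\end{defn}

When $L$ is a power of $K$, these are the de Bruijn sequences. In general, put
\[
n=\lfloor\log_KL\rfloor,\qquad N=\lceil\log_KL\rceil .
\]
No string of length $N$ occurs twice in a $\PKL$-sequence. A \emph{shift rule} takes a length-$N$ substring and returns the next character. \emph{Decoding} takes such a substring and returns its position.

We work on a word RAM with words of $\Theta(\log L)$ bits, the size needed to hold a position in the sequence. Addition, subtraction, multiplication, integer division, comparison and bitwise Boolean operations have unit cost. Output is written one character at a time and cannot be read back.

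\subsection{Constructions at length $K^N$ vs.\ constructions at arbitrary length}

De Bruijn sequences can be generated in constant amortized time per character with $O(N)$ space \cite{RSW}. Several constructions can be decoded in time polynomial in $N$ \cite{MEP,Tul,KRR}, and this has recently been extended to bounded-weight de Bruijn sequences \cite{GIJS}. At arbitrary length, three increasingly restrictive classes have been studied.
\begin{enumerate}
\item \emph{Cut-down de Bruijn sequences} repeat no string of length $N$. They exist for all $K$ and $L$ \cite{Lem71}. Building on Etzion \cite{Etz}, Cameron, G\"undo\u{g}an and Sawada \cite{CGS} generate them in $O(N)$ time per character and $O(N)$ space after a polynomial initialization. For $K=2$ they also give a shift rule, which uses $O(N^{1.5})$ amortized operations on $N$-bit numbers and polynomial space. Their sequences are not in general $\PKL$-sequences.
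\item \emph{Generalized de Bruijn sequences} also contain every string of length $n$. Gabric, Holub and Shallit \cite{GHS} proved that they always exist.
\item \emph{$\PKL$-sequences} were constructed for all $K$ and $L$ in \cite{NW}, in $O(L)$ time and $O(L\log K)$ space. That algorithm builds the whole sequence in memory before returning it. We know of no later improvement.
\end{enumerate}
Nellore and Ward ask for a shift rule, for a decodable construction and for the number of $\PKL$-sequences. Cameron, G\"undo\u{g}an and Sawada ask for efficient cycle-joining constructions in the second and third classes.

\subsection{Our contribution}

For every $K$ and $L$, this paper constructs one $\PKL$-sequence with all of the following properties. The implied constants do not depend on $K$.
\begin{enumerate}
\item It is generated in $O(1)$ worst-case time per character using $O(\log L)$ bits, which is optimal (Theorem~\ref{thm:gen}).
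\item It has a shift rule that takes $O(N)$ time and $O(\log L)$ bits (Theorem~\ref{thm:shift}).
\item It can be decoded, and the character at any position can be found, in $(\log L)^{O(1)}$ time (Theorem~\ref{thm:decode}).
\end{enumerate}
This answers the algorithmic questions above. Theorem~\ref{thm:count} answers the counting question up to lower-order terms in the exponent.

We keep the outline of \cite{NW}: invert Lempel's D-morphism \cite{Lem70}, join the resulting cycles, and lengthen constant runs as dictated by the next base-$K$ digit of $L$. We also borrow from \cite{NW} the device of joining at a shorter string when that repeats nothing. The joins in \cite{NW} are found by searching the stored sequence. The new point here is that they can all be fixed in advance. A block whose length is coprime to $K$ has exactly one lift with character sum $0$ and exactly one with sum $1$. We use the second for joining and pass the first to the next level. The whole recursion then becomes a single update of a vector of finite differences, which fits in $O(1)$ words.

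For de Bruijn sequences, Lempel's recursion has been run in small space before; see \cite[Section 7.2.1.1]{Knu} and \cite{YMAG}. Its decoding is studied in \cite{PR,Tul}. Shallit \cite{Sha} recently used the cycles of the iterated difference operator for a different problem.

Section~\ref{sec:gen} gives the construction and the algorithms. Section~\ref{sec:count} gives the count, and Section~\ref{sec:disc} lists open questions.

\section{Generating $\PKL$-sequences}\label{sec:gen}

\subsection{Additional notation and conventions}

For $L<K$ we use the necklace $(1,2,\ldots,L)$. For $K=2$ and $L=3,6,7$ we use $011$, $001011$ and $0010111$. The theorems of this section are immediate in these cases, which we now exclude.

A \emph{tour} is a finite set of \emph{states} with a cyclic permutation, each state having a \emph{label} in $\Z_K$. Its labels spell a necklace. The \emph{$k$-window} of a state is the string of $k$ labels read from that state. A \emph{block} of a permutation is a sequence of distinct consecutive states, and its \emph{exit} is the image of its last state. The \emph{weight} of a block or tour is the sum of its labels in $\Z_K$.

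We modify permutations in two ways.
\begin{itemize}
\item To \emph{insert $*$ before $z$} is to add a new state $*$, with label $0$, between $z$ and its predecessor.
\item To \emph{excise} a block is to exchange the images of its last state and of the predecessor of its first state. The block becomes a cycle of its own. Excising an empty block does nothing.
\end{itemize}
Regard $*$ as a fixed point until it is inserted. Then each operation composes the permutation with a transposition: that of $*$ and $z$, or that of the block's first state and its exit. Insertion before $z$ commutes with excision of a block that does not contain $z$.

\subsection{Seeds and their lifts}\label{sec:lifts}

The construction starts from a small tour that accounts for the leading digits of $L$.

\begin{defn}[Seed]
A \emph{seed of order $h$} is a tour with state set $Y$, permutation $S$ and labeling $y$, together with a state $z$ and disjoint blocks $e$ and $g$. Its size $\ell=|Y|$ satisfies $K^h\le\ell<K^{h+1}$, and the following hold.
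\begin{enumerate}
\item[(S1)] The tour spells a $P^{(K)}_\ell$-sequence in which $0^k$ occurs $\lfloor\ell/K^k\rfloor$ times for $1\le k\le h+1$. The $h$-window of $z$ is $0^h$.
\item[(S2)] The block $e$ has weight $0$, and its length $q$ is coprime to $K$. Either $g$ has weight $1$, or $g$ is empty and the weight of the tour is a unit of $\Z_K$.
\item[(S3)] The seed is of one of two kinds.

\emph{Closed:} $z$ lies in neither block, and the first state of each nonempty block has the same $h$-window as its exit.

\emph{Open:} $h=1$ and $e=(z)$. Moreover, let $P$ be obtained from $S$ by any subset of the operations ``insert $*$ before $z$'', ``excise $g$'', ``excise $e$'', performed in this order. Then the pairs $(y(t),y(Pt))$ are distinct as $t$ ranges over the domain of $P$.
\end{enumerate}
\end{defn}

Fix a seed of order $h\le n$ with $\ell=\lfloor L/K^m\rfloor$ states, where $m=n-h$. Section~\ref{sec:seeds} supplies one. Write
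\[
L=\ell K^m+\sum_{i=1}^m d_iK^{m-i}\quad(0\le d_i<K),\qquad L_i=\lfloor L/K^{m-i}\rfloor .
\]

\paragraph{Parameters.}
Let $\sigma_0$ be the weight of the seed. For $0\le i<m$, put $p_i=\gcd(\sigma_i,K)$ and $r_i=K/p_i$, and define in $\Z_K$
\begin{align*}
\rho_i(k)&=\lfloor k/r_i\rfloor+k\sigma_i\quad(0\le k<K), & J_i&=\{2,\ldots,p_i\},\\
D_{i+1}&=\{\rho_i(1),\ldots,\rho_i(d_{i+1})\}, & \sigma_{i+1}&=L_i\binom K2+\sum_{c\in D_{i+1}}c .
\end{align*}
The map $\rho_i$ lists the cosets of $p_i\Z_K$ in turn, each in steps of $\sigma_i$. It is a bijection with $\rho_i(0)=0$, so $D_{i+1}$ consists of $d_{i+1}$ nonzero characters. Its inverse is
\begin{equation}\label{eq:rho}
\rho_i^{-1}(c)=(c\bmod p_i)\,r_i+\bigl(\lfloor c/p_i\rfloor\,\tau_i\bmod r_i\bigr),
\end{equation}
where $\tau_i$ is the inverse of $\sigma_i/p_i$ modulo $r_i$. So membership in $J_i$ or $D_{i+1}$ can be tested in constant time from $p_i$, $\tau_i$ and $d_{i+1}$.

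\paragraph{Vectors.}
For $u\in\Z_K^i$ and $w\in\Z_K$, let
\[
T_w(u)=(u_1+w,\;u_2+u_1,\;\ldots,\;u_i+u_{i-1}).
\]
Each $T_w$ is a bijection. Call $u$ \emph{admissible} if $u\ne0$ and its first nonzero coordinate $u_k$ lies in $D_k$. The map $T_0$ preserves the position and value of the first nonzero coordinate, so $T_0(u)$ is admissible exactly when $u$ is.

For $i\ge1$, let $e[u]$ be the sequence of pairs $(t,v)$ in which $t$ runs through $e$, while $v$ starts at $u$ and is updated by $T_{y(t)}$. Its weight is the sum of the last coordinates of these vectors. Adding $1$ to $u_i$ adds $q$ to the weight. Since $q$ is a unit, there are unique $E_1,\ldots,E_m$ such that every $e[E_1,\ldots,E_i]$ has weight $0$. Put
\[
\Gamma_i=(E_1,\ldots,E_{i-1},E_i+q^{-1}),\qquad G_i=e[\Gamma_i]\qquad(1\le i\le m).
\]
Then $G_i$ has weight $1$. Its $q$ updates change the first coordinate by the weight of $e$, and coordinate $k\ge2$ by the weight of $e[E_1,\ldots,E_{k-1}]$. All these weights vanish, so \emph{the vector returns to $\Gamma_i$ after $G_i$}. Let $\Gamma_0$ be the empty vector and let $G_0=g$.

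\paragraph{The permutation.}
For $u\in\Z_K^i$, obtain $S_u$ from $S$ by the following steps, in order:
\begin{enumerate}
\item[(R1)] if $u$ is admissible, insert $*$ before $z$;
\item[(R2)] if $i\ge1$ and $u_1\in J_0$, excise $g$;
\item[(R3)] if $u$ begins with $\Gamma_k$ and $u_{k+1}\in J_k$ for some $1\le k<i$, excise $e$.
\end{enumerate}
In (R3), $k$ can only be the first index at which $u$ differs from $E=(E_1,\ldots,E_m)$.

Let $X_i$ consist of the pairs $(t,u)$ with $u\in\Z_K^i$ such that $t\in Y$, or $t=*$ and $u$ is admissible. Give $(t,u)$ the label $u_i$, and define
\begin{equation}\label{eq:F}
F_i(t,u)=(S_{u'}t,\,u'),\qquad u'=T_{y(t)}(u).
\end{equation}
This permutes $X_i$: from the image we recover first $t$ and then $u$. We call $(X_i,F_i)$ \emph{level $i$}. Level $0$ is the seed, with its own labels.

For example, let $K=2$ and $L=9$. The tour $01$, with $g$ empty, is an open seed. Here $m=2$, the only admissible vector is $01$, and $e$ is excised only for $u=10$. Level $2$ is
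\[
(0,00),\,(1,00),\,(1,10),\,(*,01),\,(0,01),\,(1,01),\,(0,11),\,(0,10),\,(1,11),
\]
which spells the $P^{(2)}_9$-sequence $000111101$.

\begin{lem}\label{lem:cycle}
For $0\le i\le m$, level $i$ is a tour with $L_i$ states and weight $\sigma_i$, and $G_i$ is a block of it.

For $i<m$, write this tour as $GR$ with $G=G_i$, and drop the subscript from $\sigma_i,p_i,r_i$. Let $G(c)R(c)$ be obtained by appending to each state a coordinate equal to $c$ plus the weight of the states before it in $GR$. Then level $i+1$ is the cyclic sequence
\begin{equation}\label{eq:order}
G(1)G(2)\cdots G(p)\,\Lambda_p\cdots\Lambda_2\Lambda_1,\qquad
\Lambda_j=R(j)\prod_{\nu=1}^{r-1}G(j+\nu\sigma)R(j+\nu\sigma),
\end{equation}
with $(*,0^ic)$ inserted before $(z,0^ic)$ for every $c\in D_{i+1}$.
\end{lem}

\begin{proof}
None of (R1)--(R3) changes the image of a state of $e$ other than the last. Hence $G_i$ is a block of $F_i$. We prove the rest by induction on $i$.

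The set $X_{i+1}$ is $X_i\times\Z_K$ together with the states $(*,0^ic)$ for $c\in D_{i+1}$. This gives its size and weight. On $X_i\times\Z_K$, consider Lempel's lift
\[
(x,c)\mapsto(F_ix,\;c+\text{label of }x).
\]
It follows $G(c)R(c)$ by $G(c+\sigma)R(c+\sigma)$, so its cycles are $G(j)\Lambda_j$ for $1\le j\le p$.

The map $F_{i+1}$ differs from this lift only where $S_{(v,c)}$ differs from $S_v$, for $v\in\Z_K^i$. There are two differences:
\begin{enumerate}
\item[(a)] if $v=\Gamma_i$ and $c\in J_i$, then one more block is excised, namely $g$ if $i=0$ and $e$ otherwise;
\item[(b)] if $v=0^i$ and $c\in D_{i+1}$, then $*$ is inserted.
\end{enumerate}
We may perform (b) last. Indeed, insertion can fail to commute only with the excision of $e$ in an open seed. There $\Gamma_k=0^{k-1}1$, so (R3) does not apply to $0^ic$.

Suppose $p>1$, since otherwise $J_i$ is empty. Then $G$ has weight $1\ne\sigma$, so $G$ and $R$ are both nonempty. The step of $F_i$ entering $G$ and the step leaving $G$ both arrive at the vector $\Gamma_i$. For $j\in\{2,\ldots,p\}$, change (a) therefore exchanges the targets of those lifts of these two steps that arrive with last coordinate $j$. As $G$ has weight $1$, they are the step from the end of $\Lambda_j$ to $G(j)$ and the step from $G(j-1)$ to the start of $\Lambda_{j-1}$. Afterward, $G(j-1)$ leads to $G(j)$ and $\Lambda_j$ leads to $\Lambda_{j-1}$. This is \eqref{eq:order}.

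Finally, $T_0$ fixes $0^ic$, so (b) inserts $(*,0^ic)$ before $(z,0^ic)$.
\end{proof}

The definition of level $1$ and the proof for it use only the condition on $g$ in (S2) and the fact that $z\notin g$. We will use this remark to build seeds.

\begin{thm}\label{thm:balanced}
Level $m$ spells a $\PKL$-sequence.
\end{thm}

\begin{proof}
Along the tour, let $x_s$ be the label at time $s$, and let $w_s=y(t)$ where $(t,u)$ is the state at that time. Write $(\Delta x)_s=x_{s+1}-x_s$. By \eqref{eq:F},
\[
u_i=(\Delta^{m-i}x)_s,\qquad w_s=(\Delta^mx)_s .
\]
An invertible triangular change of variables thus identifies the $k$-window at time $s$ with the last $k$ coordinates of $u$ if $k\le m$. If $k=m+j$, it identifies the window with $(u;w_s,\ldots,w_{s+j-1})$.

It suffices to show that every string of length $k\le n+1$ occurs $\lfloor L/K^k\rfloor$ or $\lfloor L/K^k\rfloor+1$ times. The counts sum to $L$, so the second value cannot occur when $K^k$ divides $L$. Also, distinct $(n+1)$-windows have distinct extensions.

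\emph{Case 1: $k\le m$.} Prescribe the last $k$ coordinates of $u$. Exactly $L_{m-k}=\lfloor L/K^k\rfloor$ matching states lie in $X_{m-k}\times\Z_K^k$. Any other matching state has $t=*$ and $u_1=\cdots=u_{m-k}=0$, so there is at most one.

For the other cases, call the windows of $t$ in the seed its \emph{seed windows}, and give $*$ seed windows consisting of zeros. In a closed seed, each of (R1)--(R3) exchanges two targets with the same seed $h$-window. So $S_vt$ and $St$ always have the same seed $h$-window. Induction on $j$ now shows that
\begin{equation}\label{eq:window}
w_s\cdots w_{s+j-1}\text{ is the seed $j$-window of }t
\end{equation}
for $j\le h+1$. In an open seed, \eqref{eq:window} holds trivially for $j\le h=1$.

\emph{Case 2: $k=m+j$ with $1\le j\le h$.} By \eqref{eq:window}, the number of states with data $(u;\omega)$ is the number of occurrences of $\omega$ in the seed, plus one if $\omega=0^j$ and $u$ is admissible. By (S1), this is $\lfloor\ell/K^j\rfloor=\lfloor L/K^k\rfloor$ or one more.

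\emph{Case 3: $k=n+1$.} We show that $(u;w_s,\ldots,w_{s+h})$ determines $t$. For a closed seed this follows from \eqref{eq:window}, because by (S1) the seed $(h+1)$-windows of $Y\cup\{*\}$ are distinct. For an open seed, $u$ and $w_s$ determine $u'$. Then $(w_s,w_{s+1})=(y(t),y(S_{u'}t))$ determines $t$ by (S3).
\end{proof}

\subsection{Constructing seeds}\label{sec:seeds}

\begin{lem}\label{lem:seed}
There is a seed of some order $h\le\min(n,3)$ with $\lfloor L/K^{n-h}\rfloor$ states and $q=O(\log K)$. It can be set up in $O(\log^2K)$ time and $O(\log K)$ bits so that $S$, $S^{-1}$, $y$ and the map from an $(h+1)$-window to its state take constant time.
\end{lem}

\begin{proof}
Let $a\ge1$ and $a'$ be the two leading base-$K$ digits of $L$.

\emph{Case 1: $a\le K-2$.} We build an open seed. Start from the auxiliary tour $(1,2,\ldots,a)$, in which each state is its own label. Use $a$ as the insertion point and $(1)$ as the block of weight $1$; if $a=1$, use the empty block. Form level $1$ with the digit $a'$, and call the associated sets $D$ and $J$. By the remark after Lemma~\ref{lem:cycle}, the result is a tour. It will be our seed.

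Write its inserted states as $(0,c)$. Its states are then the $(t,c)$ with $1\le t\le a$, and the $(0,c)$ with $c\in D$. The $2$-window of $(t,c)$ is $(c,c+t)$. Since $0\notin D$, the counts required by (S1) hold.

Let $z$ be the successor of $(a,-a)$, and let $e=(z)$. Then $z=(b,0)$, where $b=2$ if $0\in J$ and $b=1$ otherwise. Now $0\in J$ means that $K$ divides $a(a+1)/2$, which is impossible for $a=K-2$ because $K\ge3$. Hence
\begin{equation}\label{eq:gap}
a<a+1\le a+b<K .
\end{equation}
If $1\in D$, let $g$ consist of $(0,1)$. Otherwise let $g$ consist of the successor of $(a,1-a)$, which is $(1,1)$ because $1\notin J$. This gives (S2).

For (S3), we follow the multiset of pairs $(y(t),y(Pt))$. Initially they are distinct, their differences lie in $\{0,\ldots,a\}$, and $(0,0)$ is absent. Consider first the excision of $g$ alone.
\begin{itemize}
\item If $1\in D$, then $g$ and its exit both have label $1$. The excision changes neither the multiset nor the labels of the neighbors of $z$.
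\item If $1\notin D$, it replaces two pairs by $(1,1)$ and $(1-a,2)$. Both are new, the second by \eqref{eq:gap}.
\end{itemize}
Whether or not $g$ is excised, inserting $*$ just adds $(0,0)$. Excising $e$ after that changes nothing in the multiset, since $*$ takes the place of $z$.

It remains to excise $e$ when $*$ is absent. If $1\in D$, or if $g$ and $z$ are not adjacent, this replaces two pairs by $(0,0)$ and $(-a,b)$. By \eqref{eq:gap} these differ from all original pairs, and they also differ from $(1,1)$ and $(1-a,2)$. Suppose instead that $1\notin D$ and that $g$ and $z$ are adjacent. Then $(1,1)=(a,-a)$ or $(b,0)=(a,1-a)$, so $a=1$. In that case $D=\{1,\ldots,a'\}$, so $D$ is empty. All labels are then distinct, and hence so are the pairs.

\emph{Case 2: $a=K-1$ and $K\notin\{2,3,4,6\}$.} We build a closed seed of order $0$ on the states $1,\ldots,K-1$ in this cyclic order, with $g=(1)$ and $z=K-1$. For odd $K$, take $y(t)=t$ and $e=(\frac{K-1}2,\frac{K+1}2)$.

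For even $K$, let $q=2j+1$ be the least prime not dividing $K$. Since $\varphi(K)>2$, some integer strictly between $1$ and $K/2$ is coprime to $K$, and so $q<K/2$. The product of the primes below $q$ divides $K$, so $q=O(\log K)$ by Chebyshev's bound. Take $e=(K/2-j,\ldots,K/2+j)$. It contains none of $1$, $K-j$ and $K-1$. Take $y(t)=t$, except that the labels of $K/2-j$ and $K-j$ are exchanged. The weight of $e$ is then $qK/2+K/2=0$.

\emph{Case 3: $a=K-1$ and $K\in\{3,4,6\}$.} Each necklace below contains every pair of distinct characters exactly once. Brackets mark $e$, parentheses mark $g$, and $z$ is the first position.
\begin{center}
\begin{tabular}{cl}
\toprule
$K$ & closed seed of order $1$ for $a'=0$\\
\midrule
3 & \texttt{0[21]2(01)}\\
4 & \texttt{0(23)212[013]031}\\
6 & \texttt{02[01245]0(34)30405354232521314151}\\
\bottomrule
\end{tabular}
\end{center}
If $a'\ge1$, double the last occurrence of each of $1,\ldots,a'$. None of these occurrences lies in $e$. Then redefine $g$ to be the first of the two adjacent $1$s.

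\emph{Case 4: $K=2$.} If $a'=0$, use the tour $01$ with $g$ empty. It is an open seed, since the lists of pairs in (S3) are $\{01,10\}$, $\{00,01,10\}$ and $\{00,11\}$. If $a'=1$, then $n\ge3$ and we use one of the following, marked as before.
\begin{center}
\begin{tabular}{cl}
\toprule
$\ell$ & closed seed of order $3$\\
\midrule
12 & \texttt{0(001)0[011]0111}\\
13 & \texttt{0(001)0[011]01111}\\
14 & \texttt{0001010[011]0111}\quad(odd weight, $g$ empty)\\
15 & \texttt{0001010[011]0(1)111}\\
\bottomrule
\end{tabular}
\end{center}

Conditions (S1)--(S3) in Cases 3 and 4 are read off from the strings. The complexity claims are clear in Cases 2--4. In Case 1 they follow from \eqref{eq:rho}, \eqref{eq:F} and the formula for $2$-windows.
\end{proof}

\subsection{Algorithm and analysis}

Let $\widetilde\alpha$ be the $\PKL$-sequence spelled by level $m$ over the seed of Lemma~\ref{lem:seed}. The procedure below prints it.

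\medskip
\begin{algorithmic}[1]
\Statex \texttt{// Prints a $\PKL$-sequence, storing one state at a time.}
\Procedure{StreamPKL}{$K,L$}
\State Set up the seed, the vector $E$, and $p_i,\tau_i,d_{i+1}$ for $0\le i<m$.
\State Set $(t,u)$ to the first state of $G_m$, or to any state if $G_m$ is empty.
\For{$s:=1$ \textbf{to} $L$}
\State Print the label of $(t,u)$.
\State Set $u$ to $T_{y(t)}(u)$.
\State Decide which of (R1)--(R3) apply to $u$, and set $t$ to $S_ut$.
\EndFor
\EndProcedure
\end{algorithmic}

\begin{thm}\label{thm:gen}
\textsc{StreamPKL} prints a $\PKL$-sequence using $O(\log L)$ bits. It takes $O(\log^2L)$ time before the first character and $O(1)$ worst-case time for each further character. Any deterministic algorithm that prints $L$ characters and halts needs $\Omega(\log L)$ bits.
\end{thm}

\begin{proof}
Correctness is Theorem~\ref{thm:balanced}. For the bounds we use standard packed arithmetic \cite[Section 7.1.3]{Knu}. Store a vector in fields of $B=\lceil\log_2K\rceil+2$ bits, with the first coordinate least significant. Since $mB=O(\log L)$, it occupies $O(1)$ words. Store $E$ and the three parameter lists in the same way.

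Let $H=2^{B-1}$, and let $I$ have $1$ in every field. If all fields of $v$ are below $2K$ and $1\le c\le K$, then
\[
\operatorname{flag}_c(v)=\lfloor(v+(H-c)I)/H\rfloor\ \textsc{and}\ I
\]
has $1$ in exactly those fields where $v$ is at least $c$. Line 6 therefore takes constant time:
\[
T_w(u)=v-K\operatorname{flag}_K(v),\qquad v=u+(2^Bu\bmod2^{Bm})+w .
\]

Next, let $k$ be the first nonzero field of $v$, and let $f=\operatorname{flag}_1(v)$. Then $f-(f\ \textsc{and}\ (f-1))=2^{B(k-1)}$. Division by this number gives access to field $k$ and its neighbors in any packed list. Taking $v=u$ and using \eqref{eq:rho} decides (R1). Taking $v=u\ \textsc{xor}\ E$ decides (R3), and (R2) is immediate. Finally, $S_u$ is $S$ followed by at most three transpositions, each found with $O(1)$ evaluations of $S$. So Line 7 takes constant time.

In Line 2, each pair $p_i,\tau_i$ costs $O(\log K)$ time by Euclid's algorithm. Each $\sigma_{i+1}$ costs constant time, because both $\sum_k\lfloor k/r_i\rfloor$ and $\sum_kk$ reduce to arithmetic series. Each $E_i$ is $-q^{-1}$ times the weight of $e[E_1,\ldots,E_{i-1},0]$, which takes $q$ packed updates. The total is $O(m\log K)=O(\log L)$ in addition to the cost of the seed, and $O(1)$ words suffice throughout.

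For the lower bound, the configurations just after the $L$ outputs must be distinct, or the algorithm would never halt.
\end{proof}

\begin{thm}\label{thm:shift}
After the same preprocessing, one can decide whether a given string of length $N$ occurs in $\widetilde\alpha$, and if so find its state and the next character, in $O(N)$ time using $O(\log L)$ bits.
\end{thm}

\begin{proof}
Suppose first that $N=n+1$. Pack the string and apply $\Delta$ to it $m$ times, each in constant time. As in the proof of Theorem~\ref{thm:balanced}, this gives $u$ and $w_s,\ldots,w_{s+h}$. For a closed seed, $t$ can only be the state with this seed window. For an open seed, the other candidates are the states on which $S_{u'}$ may differ from $S$. These are $*$, $z$, the state in $g$, and the predecessors of the last two.

If $N=n$, then $L=K^n$. The seed is open with distinct labels, and no vector is admissible. The string gives $u$ and $w_s$, and $w_s$ determines $t$.

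In both cases there are $O(1)$ candidates. For each one that belongs to $X_m$, run $F_m$ for $N$ steps and compare the labels with the string. If they agree, return the next label.
\end{proof}

\subsection{Decoding}

Decoding rests on the fact that the first components of the states in \eqref{eq:order} do not depend on the arguments of $G$ and $R$. They form a very compressible word, and that word determines the vectors.

\begin{thm}\label{thm:decode}
Given $K$ and $L$, one can find the character of $\widetilde\alpha$ at a given position, or the position of a given length-$N$ substring, in $(\log L)^{O(1)}$ time.
\end{thm}

\begin{proof}
Call a computation \emph{fast} if it takes $(\log L)^{O(1)}$ time. By Theorem~\ref{thm:shift}, it suffices to give fast conversions between states and positions at level $m$.

We represent words over $Y\cup\{*\}$ by straight-line programs; see, e.g., \cite{Ryt}. Each rule defines a word as $*$, as a block of the seed, or as the concatenation of two earlier words. Taking a $k$th power adds $O(\log k)$ to both the number of rules and the depth. Taking a substring, by descending to its two ends, adds a number of rules linear in the depth and raises the depth by $O(1)$.

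With each word $W$ we store its length and the composite $T_W$ of the maps $T_{y(t)}$ along it, as an affine map of $\Z_K^n$. Concatenation is then a matrix product, and the map of a prefix is found in one descent. Assume for now that positions in the seed, and the maps of its blocks, can be computed fast.

Let $W_i$ be the word of first components along level $i$, read from the start of $G_i$. By induction we build a program for $W_i$ and a procedure that locates any state of level $i$. The program alone gives the state at a position $s$. Its first component is the letter of $W_i$ there. Applying the map of the length-$s$ prefix to $(\Gamma_i,0,\ldots,0)$ gives its vector in the first $i$ coordinates. For $i<m$, coordinate $i+1$ gives the weight $\kappa(s)$ of the first $s$ states.

\emph{The program for level $i+1$.} Use the notation of Lemma~\ref{lem:cycle}, and cut $W_i$ into $G$ and $R$. Locate $(z,0^i)$, say at position $s_0$. It lies in $R$: for closed seeds and for $i=0$ the block underlying $G$ avoids $z$, and otherwise $\Gamma_i\neq0^i$. Let $R^*$ be $R$ with $*$ inserted before this position. A rotation of $W_{i+1}$ is obtained from \eqref{eq:order} by replacing each $G(c)$ by $G$, and each $R(c)$ by $R^*$ if $c+\kappa(s_0)\in D_{i+1}$ and by $R$ otherwise.

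By the definition of $\rho_i$, the set $D_{i+1}$ meets each coset of $p\Z_K$ in a cyclic interval, with respect to steps of $\sigma$. This interval is empty or full for all but at most two cosets, and the full cosets are consecutive. Hence each $\Lambda_j$ becomes a product of $O(1)$ powers of $R$, $R^*$, $GR$ and $GR^*$. Moreover, the list $\Lambda_p,\ldots,\Lambda_1$ becomes $O(1)$ runs of equal words. So the new word is built with $O(1)$ substrings, concatenations and powers, with exponents at most $K$.

\emph{Locating at level $i+1$.} Given $(x,c')$ with $x\in X_i$, locate $x$ at position $s$. Use \eqref{eq:rho} to write $c'-\kappa(s)=j+\nu\sigma$ with $1\le j\le p$ and $0\le\nu<r$. The position of $(x,c')$ in \eqref{eq:order}, counted from $0$, is $(j-1)|G|+s$ if $\nu=0$ and $s<|G|$. Otherwise it is
\[
(p-1)|G|+(p-j)(rL_i-|G|)+\nu L_i+s .
\]
To account for the insertions, let each rule also record how many of its letters are newly inserted, and descend once. A new state $(*,0^ic')$ directly precedes $(z,0^ic')$. Finally, locate the start of $G_{i+1}$, rotate the word, and record the offset.

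Each level adds $O(\log K)$ to the depth. So the programs have depth $O(\log L)$ and $O(\log^2L)$ rules in all. Locating at level $i+1$ makes a single call at level $i$. Thus the construction and both conversions are fast.

It remains to justify the assumption on the seed. In Cases 3 and 4 of Lemma~\ref{lem:seed}, the seed has bounded size. In Case 2, and for the auxiliary tour of Case 1, the labels form $O(1)$ progressions with difference $1$. The map of a progression is found by treating the label as an extra first coordinate, driven by the constant $1$, and using repeated squaring. The seed of Case 1 is level $1$ over the auxiliary tour. So one step of the argument above, without the final rotation, gives its positions and a program for its first components. Its labels are the running sums of these components, and one more coordinate gives the map of any block.
\end{proof}

\section{Counting $\PKL$-sequences}\label{sec:count}

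In this section $K$ is fixed and $L\to\infty$. For $0\le s\le K^2$, let $\mu(s)$ be the number of $K\times K$ zero--one matrices in which the first $s\bmod K$ rows and columns have sum $\lceil s/K\rceil$ and the others have sum $\lfloor s/K\rfloor$. Since $\mu(0)=\mu(K^2)=1$, we may extend $\mu$ with period $K^2$. Put $f_k=\lfloor L/K^k\rfloor$, $b_k=L\bmod K^k$ and
\[
M=\binom K{b_1}\prod_{k=0}^n\mu(f_k)^{K^k-b_k}\,\mu(f_k+1)^{b_k}.
\]

\begin{thm}\label{thm:count}
The number $Q$ of $\PKL$-sequences satisfies
\[
M\exp\bigl(-O(L\log\log L/\log L)\bigr)\le Q\le M .
\]
Moreover $\log M=\Theta(L)$, so $\log Q\sim\log M$. For $K=2$, we have $M=2^{\lceil L/2\rceil}$.
\end{thm}

\begin{proof}
A \emph{profile} assigns to each string $\omega$ of length $k\le n+2$ a count $c(\omega)\in\{f_k,f_k+1\}$, such that the empty string has count $L$ and
\[
c(\omega)=\sum_ac(a\omega)=\sum_ac(\omega a)\qquad(|\omega|\le n+1).
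\]
Exactly $b_k$ strings of length $k$ take the larger value.

We first show that there are $M$ profiles. There are $\binom K{b_1}$ choices at length $1$. Suppose the counts are chosen up to length $k+1$, and let $|\omega|=k$. The numbers $c(a\omega b)-f_{k+2}$ must form a zero--one matrix with row sums $c(a\omega)-Kf_{k+2}$ and column sums $c(\omega b)-Kf_{k+2}$. These sums lie between $0$ and $K$ and differ by at most one, and their total is $c(\omega)-K^2f_{k+2}$. So there are $\mu(c(\omega))$ choices, independently for each $\omega$. The product is $M$.

At lengths $n+1$ and $n+2$, all counts are $0$ or $1$. The strings of length $n+2$ that are present thus define a permutation of the $L$ strings of length $n+1$ that are present. The $\PKL$-sequences correspond bijectively to the profiles for which this permutation is a single cycle. Hence $Q\le M$.

In any profile, distinct cycles spell distinct necklaces. So $O(K^{n/2})$ cycles have length at most $n/2$, and there are $O(L/n)$ cycles in all. While there are at least two, we can join two of them, as in \cite{NW}. If two cycles share a string of length $n$, join them there. This preserves all counts up to length $n+1$.

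Otherwise every string of length $n$ lies on exactly one cycle. Since the de Bruijn graph is connected, there are strings $a\omega$ and $\omega b$ of length $n$ on different cycles. Say they extend there to $a\omega b'$ and $a'\omega b$. Joining at $\omega$ replaces these two strings by $a\omega b$ and $a'\omega b'$. Both were absent, since each links strings from different cycles. Counts up to length $n$ are preserved.

Either join gives a profile with one cycle fewer and changes $O(1)$ counts at length $n+2$. These $K^{n+2}=O(L)$ counts determine the profile. Therefore
\[
M\le Q\sum_{j\le O(L/n)}\binom{K^{n+2}}j=Q\exp\bigl(O(L\log n/n)\bigr).
\]

Clearly $\log M=O(L)$. All factors of $M$ are positive because $Q\ge1$, and $\mu(s)=s!$ for $s\le K$. If $L\ge K^n+K^{n-1}/2$, the factor for $k=n$ is at least $2^{K^{n-1}/2}$. Otherwise $f_{n-1}=K$, and the factor for $k=n-1$ is at least that large. So $\log M=\Theta(L)$.

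For $K=2$, $\mu(s)$ is $2$ if $s\equiv2\pmod4$ and is $1$ otherwise. Put $\psi(s)=\lfloor s/2\rfloor$. Checking residues modulo $4$ gives
\[
\log_2\mu(s)=\psi(s)-\psi(\lfloor s/2\rfloor)-\psi(\lceil s/2\rceil).
\]
Fix a profile and sum this identity over $s=c(\omega)$ for $|\omega|\le n$. The sum telescopes to $\lfloor L/2\rfloor$, because $\psi(0)=\psi(1)=0$. The factor $\binom2{b_1}$ then gives $M=2^{\lceil L/2\rceil}$.
\end{proof}

For larger alphabets the growth rate can depend on the digits of $L$. For $K=3$, the quantity $Q^{1/L}$ tends to $36^{1/6}$ along $L=3^n$ and to $48^{1/6}$ along $L=2\cdot3^n$.

\section{Discussion}\label{sec:disc}

For every alphabet size and length, a single $\PKL$-sequence has optimal delay, optimal space, a linear-time shift rule and a polylogarithmic decoder. It is also a generalized de Bruijn sequence and a cut-down de Bruijn sequence, so the same bounds hold for those classes. Three questions remain open.
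\begin{enumerate}
\item Theorem~\ref{thm:count} is not an exact count. When $L=K^n$, the classical formula for de Bruijn sequences gives $Q=M/L$. Is $Q\ge M/L^{O(1)}$ for all $L$?
\item Our constant delay uses arithmetic on $\Theta(\log L)$-bit words. Without packing, a step costs $O(N)$ operations on single characters. Can $O(1)$ such operations per step suffice in the same space?
\item Can decoding be done in polylogarithmic time using only $O(\log L)$ bits?
\end{enumerate}

\end{document}
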